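\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{mthm}{Main Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{ssthm}{Theorem}[section]
\newtheorem{sslem}[ssthm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\strata}{\mathcal H}
\newcommand{\hyp}{\mathcal H^{hyp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Hyperelliptic Orbit Closures via Polynomials]{Orbit Closures in Hyperelliptic Components via Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Apisa's theorem that every $\GL_2\R$ orbit closure of dimension at least four in a hyperelliptic component of a stratum of abelian differentials is a locus of branched covers. Tangent vectors are written as polynomials. A local computation and a determinant estimate force their degrees to form an arithmetic progression, and the covering map is read off from one of them. The only result about orbit closures that we use is the theorem of Eskin, Mirzakhani, and Mohammadi.
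\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial with simple roots, let $X$ be the curve $y^2=f(x)$, and let $\omega=dx/y$. As $f$ ranges over the polynomials of degree $2g+1$ or $2g+2$, the translation surface $(X,\omega)$ ranges over the hyperelliptic component $\hyp(2g-2)$ or $\hyp(g-1,g-1)$ respectively. Suppose that there are polynomials $P$ and $F$ with
\begin{equation}\label{E:cover}
P'(x)^2f(x)=F(P(x)).
\end{equation}
Then $(x,y)\mapsto(P(x),P'(x)y)$ maps $X$ to the curve $w^2=F(u)$ and pulls $du/w$ back to $\omega$. Apisa \cite[Main Theorem 2]{Ap1} showed that such covers account for all orbit closures of dimension at least four. The purpose of this paper is to reprove his theorem by producing $P$ directly.

\begin{mthm}[Apisa]
Let $\M$ be a $\GL_2\R$ orbit closure of complex dimension $n\geq4$ in $\hyp(2g-2)$ or $\hyp(g-1,g-1)$. Set $\strata'=\hyp(2r-2)$ if $n=2r$, and $\strata'=\hyp(r-1,r-1)$ if $n=2r+1$. For each $(X,\omega)\in\M$ there are $(Y,\eta)\in\strata'$ and a holomorphic map $\pi:X\to Y$ with $\pi^*\eta=\omega$. This map is branched only over zeros of $\eta$ and commutes with the hyperelliptic involutions. Every surface of $\strata'$ arises in this way.
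\end{mthm}

The map $\pi$ has degree one when $\M$ is the whole component. The bound on $n$ is sharp, by the genus two examples of Calta \cite{Ca} and McMullen \cite{Mc1}.

\subsection{Relation to Previous Results}

The theorem is due to McMullen \cite{Mc2} in genus two, and to Nguyen--Wright \cite{NW} and Aulicino--Nguyen \cite{AN} in genus three. The proof in \cite{Ap1} is an induction on dimension. It rests on the combinatorics of cylinder decompositions, on Wright's cylinder deformation theorem \cite{Wr}, and on the boundary theory of Mirzakhani--Wright \cite{MW}. Apisa gave a second proof in \cite{Ap2}, as part of a more general result that includes quadratic differentials. That proof is also an induction through cylinder degenerations, and it draws on several further papers of Apisa and Apisa--Wright.

The proof below involves no cylinders, degenerations, or induction on dimension. It does not need the algebraicity of orbit closures or the symplectic and Hodge structures on their tangent spaces. Both components and both parities of $n$ are handled by the same argument.

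Several of its ingredients have precedents. On holomorphic forms, our filtration by degree is the Weierstrass filtration of Yu--Zuo \cite{YZ}, which Bainbridge--Habegger--M\"oller \cite{BHM} and Lee \cite{Lee} have used to constrain Teichm\"uller curves. Theorem~\ref{T:closure} extends, in these components, the fact that certain products of holomorphic forms annihilate the tangent space of $\M$; see for instance Yang \cite[Section 3]{Ya}. Its proof uses the classical differential equations of Lauricella functions \cite[Proposition 1.2]{Lo}. Lemma~\ref{L:ineq} plays subharmonicity on Teichm\"uller discs against invariance of a measure, in the manner of Forni \cite{Fo}, Filip \cite{Fi}, and Eskin--Kontsevich--M\"oller--Zorich \cite{EKMZ}. The counting step in Theorem~\ref{T:AP} is the standard solution of Problem~1 of the 1994 International Mathematical Olympiad. Recovering $P$ from leading coefficients, as we do at the end, is a familiar device in polynomial decomposition \cite{KL}.

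\subsection{Organization of the Paper and Remarks on the Proof}

Section~\ref{S:background} fixes notation and states the two results that we quote. In Section~\ref{S:poly} we identify tangent and conormal vectors of $\M$ with polynomials. Linearity of $\M$ then shows that each tangent vector acts on the conormal space in two ways, by a multiplication and by a derivation. In Section~\ref{S:degrees} we show that the degrees of the tangent vectors form an arithmetic progression. The derivations bound their average from below, and the invariant measure gives the matching bound from above. In Section~\ref{S:cover} we show that the multiplier attached to the second term of the progression solves \eqref{E:cover}.

\section{Background}\label{S:background}

Let $\strata$ be the component containing $\M$, and define $m$ by $\dim\strata=m+1$. Thus $m$ is $2g-1$ or $2g$. Set
\[
\A=\Big\{a\in\C^{m+2}:\ \sum a_i=0,\ a_i\neq a_j\text{ for }i\ne j\Big\}.
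\]
To $a\in\A$ we associate $f=\prod(x-a_i)$, the curve $X:y^2=f(x)$, and the form $\omega=dx/y$. The zero set $\Sigma$ of $\omega$ is the fiber over $x=\infty$. Replacing $x$ and $a$ by $\lambda x$ and $\lambda a$ multiplies $\omega$ by $\pm\lambda^{-m/2}$. The pair $(X,\omega)$ determines the function $x$ up to an $m$th root of unity, and $\A\to\strata$ is a finite orbifold covering. So we have two systems of holomorphic local coordinates: the roots $a$, and the periods $[\omega]\in H^1(X,\Sigma;\C)$.

A $\GL_2\R$ orbit closure is the union of a $\GL_2^+\R$ orbit closure and its mirror image. We therefore assume that $\M$ is a $\GL_2^+\R$ orbit closure.

\begin{thm}[Eskin--Mirzakhani \cite{EM}; Eskin--Mirzakhani--Mohammadi {\cite[Definition 1.1, Theorem 2.1]{EMM}}]
$\M$ is a properly immersed suborbifold whose local branches are open subsets of linear subspaces, defined over $\R$, in period coordinates. It carries a measure that is a Lebesgue measure on each branch and that induces an $\SL_2\R$-invariant probability measure $\mu$ of full support on the unit area locus $\M_1$.
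\end{thm}

As usual, we separate the branches at self-intersections, so that each point of $\M$ has one tangent space. Call a basis $v_1,\dots,v_n$ of this space \emph{unimodular} if the parallelepiped spanned by the $v_i$ and $\sqrt{-1}\,v_i$ has measure one. Parallel transport preserves unimodularity, and two unimodular bases differ by a matrix whose determinant has modulus one.

We also need the following form of Koebe's theorem \cite[Chapter 1]{Po}.

\begin{thm}[Koebe]
If $\zeta\mapsto\zeta+O(1/\zeta)$ is holomorphic and injective on $\{|\zeta|>\rho\}$, then every value that it omits has modulus at most $2\rho$.
\end{thm}

\section{Tangent Vectors as Polynomials}\label{S:poly}

The main result of this section is Theorem~\ref{T:closure}, which gives two operations that preserve the conormal space of $\M$. We first describe that space.

A tangent vector to $\A$ is a vector $v\in\C^{m+2}$ with $\sum v_i=0$. We identify it with the polynomial $Q$ of degree at most $m+1$ such that $Q(a_i)=v_i$. If $v\neq0$, then $Q$ is not constant. For a polynomial $\beta$ of degree at most $m$, put
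\[
\langle v,\beta\rangle=\sum_i\frac{v_i\,\beta(a_i)}{f'(a_i)}.
\]
By Lagrange interpolation,
\begin{equation}\label{E:lagrange}
\sum_i\frac{h(a_i)}{f'(a_i)}=\text{the coefficient of $x^{m+1}$ in $h$}\qquad\text{if }\deg h\leq m+1.
\end{equation}
In particular $\beta\mapsto(\beta(a_i)/f'(a_i))_i$ is a bijection onto the vectors with sum zero, so the pairing is perfect.

\begin{sslem}[Period Formula]\label{L:period}
Let $\delta\in H_1(X-\Sigma;\C)$ be Poincar\'e dual to the derivative of $[\omega]\in H^1(X,\Sigma;\C)$ in the direction $v$. If $\deg\beta\leq m$, then, up to a universal sign,
\[
\int_\delta\beta\omega=4\pi\sqrt{-1}\,\langle v,\beta\rangle .
\]
\end{sslem}

\begin{proof}
Along paths that avoid the points $x=a_i$, the derivative of $[\omega]$ is given by integrating
\[
\dot\omega=\frac12\sum_i\frac{v_i}{x-a_i}\,\omega .
\]
Near the point $x=a_i$, this form has a primitive $h=-v_i/y+(\text{holomorphic})$. Near a point of $\Sigma$, it has a primitive $h=O(|x|^{-m/2-1})$. Let $\chi$ be a bump function equal to one near all these points and supported in small discs around them. Then $\sigma=\dot\omega-d(\chi h)$ is smooth and closed, vanishes near $\Sigma$, and has the same relative periods as $\dot\omega$. By Stokes' theorem,
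\[
\int_\delta\beta\omega=\pm\int_X\sigma\wedge\beta\omega=\pm2\pi\sqrt{-1}\sum\operatorname{Res}(h\beta\omega).
\]
At $\Sigma$ we have $h\beta\omega=O(|x|^{-2})\,dx$, so there is no residue. At the point $x=a_i$ the residue is $-2v_i\beta(a_i)/f'(a_i)$.
\end{proof}

Fix a small ball $U$ in a branch of $\M$, regarded as a submanifold of $\A$. Let $\K$ be the field of meromorphic functions on $U$. The meromorphic vector fields on $U$ form an $n$-dimensional $\K$-subspace $T\subseteq\K[x]$. The \emph{conormal space}
\[
N=\{\beta\in\K[x]:\ \deg\beta\leq m,\ \langle Q,\beta\rangle=0\text{ for all }Q\in T\}
\]
has dimension $m+1-n$. Choose a unimodular basis of the tangent space that is constant in period coordinates, and let $\delta_1,\dots,\delta_n$ be the Poincar\'e dual cycles. These cycles are constant on $U$. By Lemma~\ref{L:period}, a polynomial $\beta$ of degree at most $m$ lies in $N$ if and only if $\int_{\delta_i}\beta\omega=0$ for all $i$.

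Let $Q\in T$ be monic of degree $k+1$, and write $Q[x,t]=(Q(x)-Q(t))/(x-t)$. We attach to $Q$ a polynomial and a derivation of $\K[x]$:
\[
q=Q'-\frac12\sum_jQ[x,a_j],\qquad L=\partial_Q+Q\frac{\partial}{\partial x}.
\]
Here $\partial_Q$ differentiates coefficients along the vector field $Q$. Since $\partial_Qa_j=Q(a_j)$,
\begin{equation}\label{E:Lf}
Lf=f\sum_jQ[x,a_j]=2(Q'-q)f.
\end{equation}
The leading terms are
\begin{equation}\label{E:lead}
q=\Big(k-\frac m2\Big)x^k+\cdots,\qquad L(cx^j+\cdots)=jc\,x^{j+k}+\cdots\quad(k\geq1).
\end{equation}

\begin{ssthm}[Conormal Closure Theorem]\label{T:closure}
If $\beta\in N$ and $\deg\beta\leq m-k$, then $q\beta\in N$ and $L\beta\in N$.
\end{ssthm}

\begin{proof}
Both polynomials have degree at most $m$. With $\dot\omega$ as above for $v=Q$, we have
\[
(\partial_Q\beta)\,\omega+\beta\dot\omega+d(Q\beta/y)=(L\beta+q\beta)\,\omega .
\]
So applying $\partial_Q$ to $\int_{\delta_i}\beta\omega=0$ shows that $L\beta+q\beta\in N$. It remains to prove that $q\beta\in N$.

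Fix a point $a\in U$ at which $Q$ and $\beta$ are holomorphic. Let $\psi$ be the linear combination of periods of $\omega$ whose differential at $a$ is $\langle\,\cdot\,,\beta\rangle$. Since $U$ is linear, $\psi$ is constant on $U$. Regard $\psi$ as a function of $m+2$ independent roots, and denote its partial derivatives by subscripts. Translating all the roots does not change $\psi$, so $\sum_j\psi_j=0$ identically. It follows that $\psi_j=\beta(a_j)/f'(a_j)$ at $a$. By \eqref{E:lagrange},
\begin{equation}\label{E:kill}
\sum_jh(a_j)\psi_j=0\quad\text{at $a$, whenever }\deg h\leq k.
\end{equation}
Differentiating $\omega=\prod(x-a_i)^{-1/2}dx$ under the integral sign gives the Euler--Poisson--Darboux equations
\[
\psi_{ij}=\frac{\psi_i-\psi_j}{2(a_i-a_j)}\qquad(i\neq j).
\]
Using these, then \eqref{E:kill} with $h=Q[a_i,\cdot\,]$, we find that at $a$
\begin{align*}
\sum_j\psi_{ij}Q(a_j)&=\sum_{j\neq i}\psi_{ij}\big(Q(a_j)-Q(a_i)\big)\\
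&=-\frac12\sum_j(\psi_i-\psi_j)\,Q[a_i,a_j]=-\frac12\,\psi_i\sum_jQ[a_i,a_j].
\end{align*}

The function $\partial_Q\psi=\sum_jQ(a_j)\psi_j$ vanishes on $U$. Differentiate it along any $v$ tangent to $U$ at $a$:
\[
0=\sum_j(\partial_vQ)(a_j)\,\psi_j+\sum_iv_i\Big(Q'(a_i)\psi_i+\sum_j\psi_{ij}Q(a_j)\Big).
\]
Since $Q$ is monic, $\deg\partial_vQ\leq k$, and so the first sum vanishes by \eqref{E:kill}. The second sum is $\sum_iv_i\,q(a_i)\psi_i=\langle v,q\beta\rangle$. Hence $q\beta\in N$.
\end{proof}

\section{The Degrees of Tangent Vectors}\label{S:degrees}

Define the \emph{degree set} to be
\[
D=\{\deg Q-1:\ 0\neq Q\in T\}\subseteq\{0,1,\dots,m\}.
\]
A space of polynomials has as many degrees as its dimension, so $|D|=n$. This section determines $D$.

\begin{ssthm}\label{T:AP}
The number $d=m/(n-1)$ is an integer and $D=\{0,d,2d,\dots,m\}$. The degrees of the nonzero elements of $N$ are the integers between $0$ and $m$ that are not divisible by $d$.
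\end{ssthm}

For example, on the locus where $f$ is even, both $T$ and $N$ consist of odd polynomials and $d=2$. The theorem will follow from one local and one global lemma.

\begin{sslem}[Addition Lemma]\label{L:add}
The following hold.
\begin{enumerate}
\item An integer $j\in[0,m]$ is the degree of an element of $N$ if and only if $m-j\notin D$.
\item Both $0$ and $m$ belong to $D$.
\item If $k,l\in D$ and $k+l\leq m$, then $k+l\in D$.
\end{enumerate}
\end{sslem}

\begin{proof}
If $\deg Q+\deg\beta=m+1$, then $\langle Q,\beta\rangle\neq0$ by \eqref{E:lagrange}. This rules out $n$ degrees for elements of $N$. Since $\dim N=m+1-n$, all the others occur, which proves (1).

As $\M$ is invariant under scaling, $x\in T$, and so $0\in D$. As the tangent space is defined over $\R$ and contains $[\omega]$, it contains $[\bar\omega]$. Since $\int_X\bar\omega\wedge\omega\neq0$, Lemma~\ref{L:period} shows that $1\notin N$. So $m\in D$ by (1).

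For (3), suppose that $k+l\notin D$. Then $k\geq1$ and $k+l<m$. By (1), there is some $\beta\in N$ of degree $m-k-l\geq1$. Take a monic $Q\in T$ of degree $k+1$. By Theorem~\ref{T:closure} and \eqref{E:lead}, $L\beta$ is an element of $N$ of degree $m-l$. This contradicts (1).
\end{proof}

\begin{sslem}[Degree Inequality]\label{L:ineq}
$\sum_{k\in D}k\leq nm/2$.
\end{sslem}

\begin{proof}
At any point of $\M$, let $\delta_1,\dots,\delta_n$ be Poincar\'e dual to a unimodular basis of the tangent space, and set
\[
\Phi(X,\omega)=\bigg|\det\Big(\int_{\delta_i}x^{m-k}\omega\Big)_{1\leq i\leq n,\ k\in D}\bigg|.
\]
This does not depend on the basis or on the choice of $x$, so $\Phi$ is a continuous function on $\M$. By Lemma~\ref{L:add}(1), the span of the monomials $x^{m-k}$, $k\in D$, meets $N$ trivially. Hence $\Phi$ is not identically zero on $U$. Multiplying $\omega$ by $c\in\C^*$ multiplies $|x|$ by $|c|^{-2/m}$, so
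\[
\Phi(X,c\omega)=|c|^s\,\Phi(X,\omega),\qquad s=\sum_{k\in D}\Big(\frac{2k}m-1\Big).
\]
We must show that $s\leq0$. Let $g_t=\operatorname{diag}(e^t,e^{-t})$, let $r_\theta$ be rotation by $\theta$, and let $S=(X,\omega)$ be a point of $\M_1$ with $\Phi(S)>0$. We bound $\Phi(g_tr_\theta S)$ for $t\geq0$ from below and from above.

\smallskip
\emph{Lower bound.} For $|\tau|<1$, apply the real linear map $z\mapsto z+\tau\bar z$ to $S$. The resulting surface has periods $[\omega]+\tau[\bar\omega]$, so it depends holomorphically on $\tau$. Transporting the $\delta_i$ over this disc, we see that $\Phi$ restricts to the modulus of a holomorphic function of $\tau$. For $\tau=e^{-2\sqrt{-1}\,\theta}\tanh t$, the linear map is $(\cosh t)^{-1}r_{-\theta}g_tr_\theta$. The mean value inequality for $\log\Phi$ therefore reads
\begin{equation}\label{E:lower}
\frac1{2\pi}\int_0^{2\pi}\log\Phi(g_tr_\theta S)\,d\theta\ \geq\ \log\Phi(S)+s\log\cosh t.
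\end{equation}

\emph{Upper bound.} Write the $\delta_i$ as linear combinations of fixed loops in $X-\Sigma$. Choose $\epsilon>0$ so that the flat $\epsilon$-neighborhood of $\Sigma$ is a disjoint union of embedded cones and misses these loops. On $g_tr_\theta S$ the same is true of the $\epsilon e^{-t}$-neighborhood, and the loops have length $O(e^t)$.

Work on $g_tr_\theta S$. The image of this neighborhood in the $x$-sphere is a flat cone of angle $m\pi$ and radius $\epsilon e^{-t}$, with apex $\infty$. Because $\sum a_i=0$, its flat coordinate is
\[
z=\int_\infty^x\frac{dx}y=\pm\frac2m\,x^{-m/2}\big(1+O(x^{-2})\big).
\]
So a branch of $\zeta=(mz/2)^{-2/m}$ equals $x+O(1/x)$ and maps the cone conformally onto $\{|\zeta|>\rho\}$, where $\rho=(m\epsilon e^{-t}/2)^{-2/m}$. Koebe's theorem, applied to the inverse map, gives $|x|\leq2\rho=O(e^{2t/m})$ outside the cone, and in particular on the loops. Each entry of the determinant is thus $O(e^{3t})$, and there is a constant $C=C(S)$ with
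\begin{equation}\label{E:upper}
\Phi(g_tr_\theta S)\leq Ce^{3nt}\qquad\text{for all $t\geq0$ and all $\theta$.}
\end{equation}

\emph{Comparison.} For fixed $C$, let $E\subseteq\M_1$ be the set of $S$ that satisfy \eqref{E:upper} and have $\Phi(S)\geq1/C$. It is closed and rotation invariant. As $C$ grows, these sets exhaust the nonempty open set $\{\Phi>0\}\cap\M_1$, so we may choose $C$ with $\mu(E)>0$. Integrating \eqref{E:lower} over $E$ and using rotation invariance of $\mu$ gives
\[
\int_E\frac{\log^+\Phi(g_tS)}t\,d\mu(S)\ \geq\ \mu(E)\,\frac{s\log\cosh t-\log C}t .
\]
Let $t\to\infty$. The integrand is uniformly bounded by \eqref{E:upper}. It tends to zero in measure, because $\Phi\circ g_t$ has the same distribution as $\Phi$. So the left side tends to $0$, while the right side tends to $s\mu(E)$. Hence $s\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:AP}]
List $D$ as $0=k_0<k_1<\dots<k_{n-1}=m$, and let $i+j=n-1$. If $k_i+k_j<m$, then by Lemma~\ref{L:add} the $i+2$ numbers
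\[
k_0+k_j<k_1+k_j<\dots<k_i+k_j<m
\]
lie in $D$. But only $i+1$ elements of $D$ are at least $k_j$. So $k_i+k_j\geq m$ for each such pair, and Lemma~\ref{L:ineq} forces equality in every case.

Thus $D$ is symmetric under $k\mapsto m-k$. If $k\geq l$ are in $D$, then so is $k-l=m-\big((m-k)+l\big)$. It follows that $D$ consists of the multiples of $k_1$ in $[0,m]$. The statement about $N$ now follows from Lemma~\ref{L:add}(1).
\end{proof}

\section{Construction of the Branched Cover}\label{S:cover}

We now solve \eqref{E:cover} and deduce the Main Theorem. The hypothesis $n\geq4$ is first used here, in the form $m\geq3d$. Fix a monic $Q\in T$ of degree $d+1$. Let $L$ be its derivation and let $P=q$ be its polynomial. By \eqref{E:lead}, $P$ has degree exactly $d$.

\begin{ssthm}\label{T:cover}
$P'^2f$ belongs to $\K[P]$.
\end{ssthm}

\begin{proof}
Choose $\beta_j\in N$ of degree $j$ for $0<j<d$, and let $W=\sum_j\K[P]\beta_j$. The polynomials $P^i$ and $P^i\beta_j$ realize each degree exactly once. Hence
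\[
\K[x]=\K[P]\oplus W,
\]
and no nonzero element of $W$ has degree divisible by $d$. By Theorem~\ref{T:closure}, every $P^i\beta_j$ of degree at most $m$ lies in $N$. By Theorem~\ref{T:AP} these span $N$, so $N\subseteq W$.

We first show that $LP\in\K[P]$. Since $\deg P\beta_j<2d\leq m-d$, Theorem~\ref{T:closure} applies to both $\beta_j$ and $P\beta_j$. Therefore
\[
(LP)\beta_j=L(P\beta_j)-P\,L\beta_j\in W.
\]
Write $LP=G(P)+\gamma$ with $\gamma\in W$. Then $\gamma\beta_j\in W$ for all $j$. If $\gamma$ were nonzero, some $\gamma\beta_j$ would have degree divisible by $d$. So $LP=G(P)$, and $L$ preserves $\K[P]$.

Next, $L(P')=(LP)'-Q'P'=(G'(P)-Q')P'$. Combining this with \eqref{E:Lf}, we see that $R=P'^2f$ satisfies
\[
LR=HR,\qquad\text{where }H=2\big(G'(P)-P\big)\in\K[P].
\]
By \eqref{E:lead}, the leading term of $H$ is $(\deg R)\,x^d$. Write $R=F(P)+\kappa$ with $\kappa\in W$, and suppose that $\kappa\neq0$. Since $\deg R=m+2d$ is divisible by $d$, we have $\deg\kappa<\deg R$. By \eqref{E:lead} again, $(L-H)\kappa$ then has degree exactly $\deg\kappa+d$, which is not divisible by $d$. This is impossible, because $(L-H)\kappa=-(L-H)F(P)$ lies in $\K[P]$.
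\end{proof}

\begin{proof}[Proof of the Main Theorem]
The ball $U$ was arbitrary, and $d=m/(n-1)$ does not depend on it. So Theorem~\ref{T:cover} solves \eqref{E:cover} on a dense subset of $\M$, with $\deg P=d$ and $\deg F=n+1$.

We extend the solution to all of $\M$. After an affine change of $P$, we may assume that $P=x^d+p_1x^{d-1}+\dots+p_{d-1}x$. Then $P'^2f-d^2P^{n+1}$ has degree at most $nd$. For $0<k<d$, its coefficient of $x^{(n+1)d-k}$ is
\[
\big(2d(d-k)-d^2(n+1)\big)\,p_k
\]
plus a polynomial in $p_1,\dots,p_{k-1}$ and the coefficients of $f$. The factor in front of $p_k$ is nonzero. So the coefficients of $P$, and hence those of $F$, are given by universal polynomials in the coefficients of $f$. By continuity, \eqref{E:cover} holds at every point of $\M$.

The roots of $F$ are simple. Indeed, suppose that $F$ vanishes to order $k$ at $P(x_0)$, and that $P$ has local degree $e$ at $x_0$. Then $ke=2(e-1)+\operatorname{ord}_{x_0}f<2e$, so $k\leq1$. Since $\deg F=n+1$, the curve $Y:w^2=F(u)$ with the form $\eta=du/w$ lies in $\strata'$. The map
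\[
\pi(x,y)=\big(P(x),P'(x)y\big)
\]
satisfies $\pi^*\eta=\omega$ and commutes with the hyperelliptic involutions. Its ramification points are zeros of $\omega$. These lie over $u=\infty$, which is the zero set $\Sigma'$ of $\eta$.

Finally, $\pi$ varies continuously along $\M$, and $[\omega]=\pi^*[\eta]$. So each branch of $\M$ lies in the subspace $\pi^*H^1(Y,\Sigma';\C)$. That subspace has dimension at most $n$, so the branch is open in it. In other words, every small deformation of $(Y,\eta)$ lifts to a deformation of $\pi$ within $\M$. Since $\M$ is closed and $P$ is continuous in $f$, so does every path in $\strata'$. As $\strata'$ is connected, each of its surfaces is covered by a surface in $\M$.
\end{proof}

\end{document}
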